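# The biclosed monoidal structures on the category of 2-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foltz, Lair and Kelly proved that $\mathbf{Cat}$ has exactly two biclosed monoidal structures. Five are classically known on $2\mathbf{Cat}$, and Bourke and Gurski asked whether there are others. We classify them all: there is one explicit family, which is a proper class, and there are exactly seven further structures. Gray's three tensor products turn out to be the only ones compatible with Lack's model structure.

## 1. Introduction

Let $2\mathbf{Cat}$ be the category of small strict 2-categories and strict 2-functors. A monoidal structure is *biclosed* if all the functors $A\otimes-$ and $-\otimes A$ have right adjoints. Two structures are *isomorphic* if the identity functor can be made strong monoidal between them.

### Previous results

Foltz, Lair and Kelly [FLK] showed that the only biclosed structures on $\mathbf{Cat}$ are the cartesian product and the funny product. On $2\mathbf{Cat}$ there are five classical ones: these two, and Gray's lax, oplax and pseudo tensor products [G]. Bourke and Gurski [BG, §3] write:

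> We do not know whether the above five encompass all monoidal biclosed structures on 2-Cat.

They explain that the method of [FLK] cannot decide this, because $2\mathbf{Cat}$ has cocontinuous unital bifunctors that underlie no monoidal structure. A sixth closed structure is announced in the preprint [T], but that product is not closed (Remark 8.1).

Lack [L, Theorem 7.5] proved that the pseudo Gray product makes his model structure on $2\mathbf{Cat}$ monoidal. Ara and Lucas [AL, §6] proved the same for the lax and oplax products. I know of no converse. Uniqueness theorems such as Campion's [C] prescribe the product on the Gray cubes in advance.

### Results

An *E-system* $E$ consists of disjoint sets $E^+,E^-$ and a set $R$ of ordered pairs of elements of opposite signs, such that
$$(z,z'),(z',z'')\in R\implies z=z''.$$
The notion comes from Bergman's classification of comonoids in the category of monoids [B].

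Each E-system gives a product $A\otimes_EB$, defined in §3. It is obtained from the funny product by inserting in every square one lax 2-cell for each element of $E^+$ and one oplax 2-cell for each element of $E^-$. The pairs in $R$ compose to identities. These cells are functorial in 1-cells, but no naturality in 2-cells is imposed.

**Theorem A.** *Up to isomorphism, the biclosed monoidal structures on $2\mathbf{Cat}$ are exactly the following, without repetition:*

1. *the products $\otimes_E$, one for each isomorphism class of E-systems, the empty system giving the funny product;*
2. *the lax, oplax and pseudo Gray tensor products;*
3. *the cartesian product and the three products $\odot,\ltimes,\rtimes$ of §3.*

**Corollary B.** *A biclosed structure makes Lack's model structure monoidal if and only if it is one of the three Gray products. The pseudo Gray product is the only such structure that admits a braiding.*

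**Corollary C.** *For $2\le n\le\omega$, the category of strict $n$-categories has a proper class of pairwise non-isomorphic symmetric monoidal closed structures.*

### Method

Thompson and Carlson [TC, §§3–4] decide whether $A\times-$ has a right adjoint by testing it on the colimits of a sketch. They read preservation of these colimits as the existence and essential uniqueness of decompositions of cells.

Our argument is similar, with the product itself as the unknown. Preserving the sketched colimits forces cells of the product to decompose essentially uniquely (Lemma 4.2). Existence of decompositions then yields generators, by a counit argument going back to [FLK] and [BG, §2]. Uniqueness restricts the relations (§6). The obstacle noted by Bourke and Gurski is overcome in §5, using two test functors built from the associator.

### Conventions

Arrows inside a category or 2-category are composed in diagrammatic order. Functors are composed as usual. We regard sets as categories and categories as 2-categories. These inclusions preserve colimits, as do the functors $\operatorname{ob}$ and $U$ (underlying category).

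For a category $X$, the 2-category $\Sigma X$ has objects $0,1$, hom-category $X$ from $0$ to $1$, and otherwise only identities. The *cells* are $1$, $\Sigma1=[1]$ and $\Sigma[1]$.

The funny product $A\,\square\,B$ is the pushout of
$$A\times\operatorname{ob}B\leftarrow\operatorname{ob}A\times\operatorname{ob}B\to\operatorname{ob}A\times B.$$
Its internal hom $[B,C]_\square$ has the 2-functors as objects and has hom-categories $\prod_qC(Fq,Gq)$.

We use two standard facts.

**(S)** $2\mathbf{Cat}$ is the category of models of a limit sketch whose objects are glued from cells. Hence an endofunctor has a right adjoint if and only if it is cocontinuous. Also, a transformation between cocontinuous functors on $2\mathbf{Cat}$ is invertible if it is invertible on cells. The same holds for $\mathbf{Cat}$, with cells $1$ and $[1]$.

**(W)** Suppose categories are glued along objects only, each piece embedding on objects. Then every arrow is uniquely a *reduced word*: a composable string of non-identity arrows of the pieces, called *syllables*, with adjacent syllables from different pieces.

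## 2. Intervals

Let $H$ be a small category with chosen objects $a,b$, possibly equal. Form $H\vee H=H_1\vee H_2$ by gluing $b_1$ to $a_2$. Let $\pi_k$ be the functor to $H$ that is the identity on $H_k$ and constant on the other copies. We use the same notation for longer wedges.

An *interval* is such an $H$ with a coassociative functor $\Delta:H\to H\vee H$ satisfying
$$\Delta a=a_1,\qquad\Delta b=b_2,\qquad\pi_1\Delta=\pi_2\Delta=\mathrm{id}.$$
Write $\Delta^3:H\to H_1\vee H_2\vee H_3$ for its iterate.

For an E-system $E$, let $H_E$ be the category with two objects $a,b$, generators $x:a\to b$ for $x\in E^+$ and $y:b\to a$ for $y\in E^-$, and relations $zz'=1$ for $(z,z')\in R$. The formulas
$$\Delta x=x_1x_2,\qquad\Delta y=y_2y_1\tag{1}$$
respect the relations and make $H_E$ an interval. Three examples are $H_\to$ (one arrow $a\to b$), $H_\leftarrow$ (one arrow $b\to a$), and $H_\cong$ (the free isomorphism).

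The next lemma is the two-object version of Bergman's theorem [B].

**Lemma 2.1.** *An interval has no objects other than $a$ and $b$. Every interval with $a\ne b$ is isomorphic to some $H_E$. Isomorphisms of intervals $H_E\to H_{E'}$ correspond bijectively to isomorphisms of E-systems.*

*Proof.* For an object $c$, the object $\Delta c$ lies in $H_1$ or in $H_2$. Applying $\pi_2$ or $\pi_1$ respectively gives $c=a$ or $c=b$.

Assume $a\ne b$. Call an arrow $x:a\to b$ or $y:b\to a$ *primitive* if it satisfies (1).

*The primitives generate.* Let $h$ be a non-identity arrow, and let $g^1,\dots,g^m$ be the $H_1$-syllables of $\Delta h$. Then $h=g^1\cdots g^m$, and in particular $m\ge1$.

The reduced word of $(1\vee\Delta)\Delta h$ has exactly $m$ syllables in $H_1$. That of $(\Delta\vee1)\Delta h$ contains the words $\Delta g^k$, separated by $H_3$-syllables. Each $\Delta g^k$ has at least one $H_1$-syllable, so by coassociativity it has exactly one.

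For $g=g^k$, the counit laws now give
$$\Delta g=y_2\,g_1\,x_2,\qquad g=yx,$$
where $y:b\to a$ and $x:a\to b$, and either may be absent. Coassociativity at $g$ reads
$$y_3y_2\,g_1\,x_2x_3=(\Delta y)_{23}\,g_1\,(\Delta x)_{23}.$$
Hence $x$ and $y$ are primitive.

*The relations.* Call a composable string $z^1,\dots,z^n$ of primitives *irreducible* if no $z^kz^{k+1}$ is an identity. For such a string, the $H_2$-syllables of $\Delta^3(z^1\cdots z^n)$ are exactly $z^1,\dots,z^n$, because they are separated by the syllables $z^kz^{k+1}$ in $H_1$ or $H_3$. So distinct irreducible strings have distinct composites.

It follows that $H$ is presented by its primitives and those relations $zz'=1$ that hold between them. These data form an E-system, since $zz'=1$ and $z'z''=1$ imply $z=z''$.

*Recovering $E$.* For any E-system, deleting pairs in $R$ is a terminating rewriting system. It is confluent, since the only overlaps $zz'z''$ reduce to $z=z''$. Thus the generators of $H_E$ are distinct, and $zz'=1$ exactly when $(z,z')\in R$. Counting $H_2$-syllables as above shows that the generators are the only primitives. ∎

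## 3. The constructions

Let $H$ be an interval. An *$H$-square* in a 2-category $C$ is a square of 1-cells, with boundary paths $fg'$ and $gf'$ from $p$ to $r$, together with a functor $\varphi:H\to C(p,r)$ such that $\varphi a=fg'$ and $\varphi b=gf'$.

Functors $\varphi,\psi$ on $H$ with $\varphi b=\psi a$ have a *convolution* $(\varphi\vee\psi)\Delta$. Convolution is associative, and constant functors are its units. Adjacent $H$-squares are *pasted* by whiskering and then convolving.

For the rest of this section, $H$ is $1$ or some $H_E$. A $1$-square is a commutative square. An $H_E$-square is a family of lax and oplax squares with a common boundary, satisfying the relations $R$. By (1), pasting is ordinary pasting for each generator separately. In both cases, horizontal and vertical pasting therefore satisfy the interchange law.

Define $A\otimes_HB$ by adjoining to $A\,\square\,B$, for all 1-cells $f:p\to p'$ of $A$ and $g:q\to q'$ of $B$, an $H$-square $\varphi_{f,g}$ with
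$$\varphi_{f,g}(a)=(f,q)(p',g),\qquad\varphi_{f,g}(b)=(p,g)(f,q').$$
We require $\varphi_{f,g}$ to be *functorial* in $f$ and in $g$: identities give constant squares, and composites give pastings. Put $\otimes_E=\otimes_{H_E}$.

**Proposition 3.1.** *Each $\otimes_E$ is a biclosed monoidal structure.*

*Proof.* The unit is $1$. Define a 2-category $[B,C]$ whose objects are the 2-functors $B\to C$.

- A 1-cell $F\to G$ is a family $\theta_q:Fq\to Gq$, together with $H_E$-squares on the edges $\theta_q,Gg,Fg,\theta_{q'}$, functorial in $g:q\to q'$. These compose by pasting, by the interchange law.
- The 2-cells are all the 2-cells of $[B,C]_\square$ between the underlying families.

By construction, 2-functors $A\otimes_EB\to C$ correspond naturally to 2-functors $A\to[B,C]$. The other variable is treated in the same way.

Since $H_E$ has exactly the two objects $a\ne b$ and the 2-cells of $[C,D]$ are unconstrained, an $H_E$-square in $[C,D]$ with given boundary is just a family of $H_E$-squares in $D$, indexed by $\operatorname{ob}C$.

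Consequently a 2-functor $(A\otimes_EB)\otimes_EC\to D$, or equivalently $A\otimes_EB\to[C,D]$, consists of
$$\text{a 2-functor }A\,\square\,B\,\square\,C\to D\ \text{ and squares }\ \varphi_{f,g,r},\ \varphi_{f,q,k},\ \varphi_{p,g,k}.\tag{2}$$
Here $p,q,r$ range over objects and $f,g,k$ over 1-cells of $A,B,C$. The only condition is that each family be functorial in its two 1-cells.

The other internal hom gives the same description of $A\otimes_E(B\otimes_EC)$. This yields an associator that matches generators of the same name. The pentagon and triangle commute because they commute on generators. ∎

Consider the following further relations on $A\otimes_HB$.

- **(N1)** For each 2-cell $\tau:f\Rightarrow\tilde f$ of $A$ and each 1-cell $g$ of $B$, the 2-cells $(\tau,q)(p',g)$ and $(p,g)(\tau,q')$ are the components at $a$ and $b$ of a natural transformation $\varphi_{f,g}\Rightarrow\varphi_{\tilde f,g}$.
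- **(N2)** The same holds for 2-cells of $B$ and 1-cells of $A$.

For $H=H_\to,H_\leftarrow,H_\cong$, imposing both gives the standard presentations of the three Gray products [G]. For $H=1$, imposing both gives $A\times B$. We define
$$A\odot B=A\otimes_1B,\qquad A\ltimes B=(A\odot B)/(\mathrm{N1}),\qquad A\rtimes B=(A\odot B)/(\mathrm{N2}).$$

**Proposition 3.2.** *The products $\odot,\ltimes,\rtimes$ are biclosed monoidal structures.*

*Proof.* They have unit $1$. They are cocontinuous in each variable because
$$A\odot B=(A\,\square\,B)\sqcup_{UA\,\square\,UB}(UA\times UB),\qquad A\ltimes B=(A\,\square\,B)\sqcup_{A\,\square\,UB}(A\times UB),$$
and symmetrically for $\rtimes$.

Say that cells $\xi$ of $A$ and $\eta$ of $B$ *commute* if $(\xi,q)(p',\eta)=(p,\eta)(\xi,q')$. The cells commuting with a fixed 1-cell are closed under both compositions. The 1-cells commuting with a fixed cell are closed under composition. So the defining relations need only be imposed on generators.

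Both bracketings of $A\ltimes B\ltimes C$ are therefore the quotient of $A\,\square\,B\,\square\,C$ in which every cell of a factor commutes with every 1-cell of a later factor. The case of $\rtimes$ is symmetric. For $\odot$, both bracketings are the quotient in which 1-cells of different factors commute. Coherence again holds on generators. ∎

## 4. Decomposing the cells of an unknown product

Fix a biclosed monoidal structure $\otimes$ on $2\mathbf{Cat}$.

Its unit $I$ is $1$, by the following argument from [BG, §2]. The identity functor of $2\mathbf{Cat}$ has no non-identity endomorphism, as one checks successively on the three cells. Hence $I$ has none. But $I$ is nonempty and so has a constant endomorphism. Thus $I=1$.

The same observation shows that the unit isomorphisms are unique, and we suppress them. We obtain natural maps $A\,\square\,B\to A\otimes B\to A\times B$.

Let $\delta:\Sigma X\to\Sigma X\vee\Sigma X$ preserve the end objects and act by the diagonal $X\to X\times X$. Collapsing either copy of $\Sigma X$ gives a retraction of $\delta$.

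**Lemma 4.1.** *Let $\mathcal K$ be $\mathbf{Cat}$ or $2\mathbf{Cat}$. Let $\Phi:\mathcal K\to2\mathbf{Cat}$ be cocontinuous, with a natural map $\Phi A\to A$. Then $\operatorname{ob}\Phi A=\operatorname{ob}A\times\operatorname{ob}\Phi1$. For $\Sigma X\in\mathcal K$, the two maps $\Phi1\to\Phi\Sigma X$ are isomorphisms onto the fibres over $0$ and $1$.*

*Proof.* Put $C=\Phi\Sigma X$, so that $\Phi\delta$ is a map $C\to C\sqcup_{\Phi1}C$. Regard this pushout as lying over $[1]$, by sending the first object of $\Sigma X\vee\Sigma X$ to $0$ and the other two to $1$.

Taking the fibre over $0$ preserves colimits in $2\mathbf{Cat}/[1]$, since it has a right adjoint, which adjoins a terminal object over $1$. So the fibre of the pushout over $0$ is the fibre $C_0$ of the first copy. Hence $\Phi\delta$ maps $C_0$ into the first copy.

Collapsing that copy shows that the inclusion $C_0\to C$ factors through $\Phi1\to C$. The latter is a split monomorphism landing in $C_0$, so $C_0\cong\Phi1$. The fibre over $1$ is dual.

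The statement about objects now holds for cells, and hence always, by (S). ∎

Apply the lemma in both variables. The 2-category $\Sigma X\otimes\Sigma Y$ has objects $00,10,01,11$, and its four sides are full copies of $\Sigma X$ or $\Sigma Y$. The projection to $\Sigma X\times\Sigma Y$ shows that the only other hom-category that can be nonempty is the *long hom*
$$M(X,Y)=(\Sigma X\otimes\Sigma Y)(00,11).$$
Composition through $10$ and through $01$ gives two sections
$$e_a,e_b:X\times Y\to M(X,Y)$$
of the projection $M(X,Y)\to X\times Y$.

**Lemma 4.2 (decomposition).**

1. *$M$ is cocontinuous in each variable.*
2. *The hom-category from the first to the last object of $(\Sigma X_1\vee\dots\vee\Sigma X_n)\otimes\Sigma Y$ is the iterated pushout of the categories*
$$N_k=X_1\times\dots\times X_{k-1}\times M(X_k,Y)\times X_{k+1}\times\dots\times X_n$$
*along copies of $X_1\times\dots\times X_n\times Y$, gluing $e_a$ in $N_k$ to $e_b$ in $N_{k+1}$. The symmetric statement holds in the second variable.*

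*Proof.* A 2-functor out of $\Sigma X\otimes\Sigma Y$ consists of compatible 2-functors on the four sides, and a functor on $M(X,Y)$ whose restrictions along $e_a,e_b$ are the two composites.

(1) Products in $\mathbf{Cat}$ preserve colimits in each variable. So for a connected diagram $(X_i)$, this description shows that $\operatorname{colim}(\Sigma X_i\otimes\Sigma Y)$ has long hom $\operatorname{colim}M(X_i,Y)$. Since $\Sigma$ preserves connected colimits, so does $M(-,Y)$. Also $M(\emptyset,Y)=\emptyset$, by the projection. Thus $M(-,Y)$ is cocontinuous, and likewise $M(X,-)$.

(2) Build a 2-category from two copies of $\Sigma X_1\vee\dots\vee\Sigma X_n$, at levels $0$ and $1$. Let the hom from $(i,0)$ to $(j,1)$ be empty for $i>j$, be $Y$ for $i=j$, and be the stated pushout for $X_{i+1},\dots,X_j$ when $i<j$. Since products preserve pushouts, concatenation defines a composition.

A compatible family of 2-functors on the $\Sigma X_k\otimes\Sigma Y$ extends uniquely to this 2-category, by whiskering on each $N_k$. So it is their iterated pushout along the copies of $\Sigma Y$. By cocontinuity, that pushout is the required tensor product. ∎

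Put $S=[1]\otimes[1]$ and $H=M(1,1)$, with objects $a,b$ given by $e_a,e_b$. By Lemma 4.2, each of $\delta\otimes1$ and $1\otimes\delta$ induces a functor $H\to H\vee H$. Each makes $H$ an interval, because $\delta:[1]\to[2]$ is coassociative and counital.

**Lemma 4.3.** *These two interval structures agree.*

*Proof.* The 2-category $[2]\otimes[2]$ is glued from four copies of $S$. Map it to $\Sigma(H\vee H)$, sending $(i,j)$ to $0$ if $i+j\le1$ and to $1$ otherwise. Send the edges
$$10\to20,\qquad10\to11,\qquad01\to11,\qquad01\to02$$
to $a_1,b_1,a_2,b_2$ respectively. On the squares starting at $10$ and $01$, use the inclusions of $H_1$ and $H_2$. On the other two squares use constant functors.

Restrict along $\delta\otimes\delta$, one variable at a time. In either order, the first step only convolves the two inclusions with constants. The second step gives the comultiplication belonging to the variable treated last. ∎

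Thus 2-functors out of $S$ are $H$-squares, and restriction along $\delta$ in either variable is pasting.

Each object $(i,j)$ of $X\times Y$ gives a functor $\iota_{ij}:H\to M(X,Y)$. We write $\iota_i$ when $Y=1$.

**Lemma 4.4.** *For $X,Y\in\{1,[1]\}$, the category $M(X,Y)$ has object set $\operatorname{ob}(X\times Y\times H)$. It is generated by the images of $e_a$, $e_b$ and the $\iota_{ij}$.*

*Proof.* Lemma 4.1 applies to $M$ in each variable. It gives the objects. It also shows that the part of $M(X,Y)$ over a vertex or an edge of $X\times Y$ is a copy of $H$, $M([1],1)$ or $M(1,[1])$.

Let $z$ be an arrow of $M([1],1)$ over $0\to1$. Applying $\delta$ in the second variable gives a functor over $[1]$,
$$M([1],1)\to M([1],1)\sqcup_{[1]}M([1],1).$$
The image of $z$ is a product of arrows from the two copies, and exactly one factor lies over $0\to1$. Apply the retraction collapsing the copy that contains this factor. On that copy, the retraction is the projection to $[1]$ followed by $e_a$ or $e_b$. The other factors lie over vertices, so $z$ is a product of the stated generators. The case of $M(1,[1])$ is symmetric.

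Finally, let $z$ in $M([1],[1])$ lie over the diagonal. Its image in
$$M([2],[1])=M([1],[1])\sqcup_{M(1,[1])}M([1],[1])$$
is a product of arrows from the two copies. Exactly one factor lies over the non-identity arrow of $Y$. Collapsing its copy writes $z$ as a product of arrows over edges and vertices. ∎

## 5. What associativity forces

Let $\alpha:S\otimes[1]\to[1]\otimes S$ be the associator. Each of these two cubes has six faces $S_{kl}^\epsilon$, which are maps from $S$. Here $k<l$ are the directions of the face and $\epsilon\in\{0,1\}$ is the remaining coordinate. By naturality and unit coherence, $\alpha$ matches corresponding faces.

In the next lemma, $c$ and $d$ range over the two *symbols* $a,b$, even if these name the same object.

**Lemma 5.1.** *There are functors $\Theta_a,\Theta_b:M(H,1)\to H$ such that $\Theta_de_c$ and $\Theta_d\iota_c$ are the identity when $c=d$, and are constant when $c\ne d$.*

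*Proof.* Let $\gamma$ be the composite $S\to[1]\times[1]\xrightarrow{\max}[1]$. The 2-functor
$$\rho=(1\otimes\gamma)\,\alpha:S\otimes[1]\to S$$
is the identity on the faces $S_{12}^0$ and $S_{13}^0$. On each other face it factors through $[1]$, and so is constant on $H$.

Let $w:\Sigma H\to S$ be the inclusion of the long hom. Define $\Theta_a$ to be the action of $\rho\,(w\otimes1)$ on long homs. Under $w\otimes1$:

- $e_a$ and $e_b$ become whiskerings of $S_{12}^0$ and $S_{12}^1$ respectively;
- $\iota_a$ becomes the pasting of $S_{13}^0$ and $S_{23}^1$;
- $\iota_b$ becomes the pasting of $S_{23}^0$ and $S_{13}^1$.

The claims for $\Theta_a$ follow, since constants are units for convolution.

For $\Theta_b$, use $\min$ in place of $\max$. The faces mapped identically are then $S_{12}^1$ and $S_{13}^1$. ∎

If $a=b$ as objects, then $\iota_a=\iota_b$, so the identity of $H$ is constant. Together with Lemma 2.1, this proves that
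$$H=1\quad\text{or}\quad H\cong H_E\text{ for some }E.$$

The $H$-squares $f\otimes g:S\to A\otimes B$ now define a natural map
$$\kappa:A\otimes_HB\to A\otimes B.$$
Let $F(X,Y)$ be the long hom of $\Sigma X\otimes_H\Sigma Y$. By the presentation, it consists of two copies $e_a,e_b$ of $X\times Y$ and one copy of $H$ for each object of $X\times Y$, glued along objects only. By Lemma 4.4,
$$\kappa:F(X,Y)\to M(X,Y)\text{ is bijective on objects and full for }X,Y\in\{1,[1]\}.\tag{3}$$

Call $\otimes$ *free in the first variable* if this functor is invertible for $(X,Y)=([1],1)$. Define freeness in the second variable symmetrically.

Write $\tau_c$ for the image under $e_c$ of the non-identity arrow of $X=[1]$. By (W), the arrows of $F([1],1)$ over $0\to1$ are uniquely the words $u\tau_cv$, where $u,v$ are arrows of $H$ meeting at $c$.

**Proposition 5.2.** *If $\otimes$ is not free in the first variable, then $H$ is one of $1,H_\to,H_\leftarrow,H_\cong$, and (N1) holds in $\otimes$. The same is true for the second variable and (N2).*

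*Proof.* The second statement is the first applied to the reversed monoidal structure. By naturality, it suffices to check (N1) in $M([1],1)$. For $H=1$, the only possible identification is $\tau_a=\tau_b$, which is (N1).

Let $H=H_E$. Suppose that distinct parallel words $u\tau_cv$ and $u'\tau_{c'}v'$ become equal in $M([1],1)$. Regard an arrow $h:i\to j$ of $H$ as a functor $[1]\to H$. Applying $\Theta_d\,M(h,1)$ gives
$$u^{[i=d]}\,h^{[c=d]}\,v^{[j=d]}=u'^{\,[i=d]}\,h^{[c'=d]}\,v'^{\,[j=d]},\tag{4}$$
where a factor is omitted when its condition fails.

*Suppose $c=c'$.* Let $d$ be the other object. Taking $h=1_d$ gives $uv=u'v'$.

If $H(a,b)$ and $H(b,a)$ are both nonempty, then $h:d\to c$ gives $u=u'$, and $h:c\to d$ gives $v=v'$. Otherwise $H$ consists of identities and parallel arrows. Then $uv=u'v'$, with the same intermediate object, again forces $u=u'$ and $v=v'$. Both cases contradict distinctness.

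*So we may assume $c=a$ and $c'=b$.* In (4), take $d=a$ with $h\in H(b,b)$, and then $d=b$ with $h\in H(a,a)$. This shows that every endomorphism in $H$ is an identity. There are three cases.

- If $H(a,b)$ and $H(b,a)$ are both nonempty, then $H=H_\cong$. Multiplying the relation by inverses gives $\tau_ax=x\tau_b$, which is (N1).
- If $H(b,a)=\emptyset$, then $u,v'$ are identities and $u',v\in H(a,b)$. For every $h:a\to b$, (4) gives $u'=h=v$. So $H=H_\to$, and the relation is (N1).
- If $H(a,b)=\emptyset$, then $u',v$ are identities and $u,v'\in H(b,a)$. For every $h:b\to a$, (4) gives $u=h=v'$. So $H=H_\leftarrow$, and the relation is (N1). ∎

**Proposition 5.3.** *If $H\ne1$, then $\otimes$ is free in both variables or in neither.*

*Proof.* By symmetry, suppose that $\otimes$ is free in the second variable only. Then (N1) holds and $H$ is $H_\to$, $H_\leftarrow$ or $H_\cong$. Choose a generator $z$ of $H$.

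The map $\kappa:[1]\otimes_HB\to[1]\otimes B$ is invertible when $B$ is a cell, and hence for all $B$. By (2), $[1]\otimes S$ is therefore obtained from $[1]\,\square\,[1]\,\square\,[1]$ by freely attaching an $H$-square to each of the six faces.

Let $Z$ be the 2-category with one object, one 1-cell, and 2-cells $(\mathbb Z,+)$. There is a 2-functor $\nu:[1]\otimes S\to Z$ that sends $z$ in $S_{12}^0$ to $1$ and is zero on the other five faces.

Now apply (N1) in $S\otimes[1]$ to the 2-cell $z$ of $S$, and take the naturality square at the arrow $z$ of $H$. One side contains $z$ once in each of $S_{12}^0,S_{13}^1,S_{23}^0$. The other contains it once in each of the remaining faces. Applying $\nu\alpha$ gives $1=0$, a contradiction. ∎

## 6. Pairs of 2-cells

**Proposition 6.1.** *If $\otimes$ is free in both variables, then $\kappa:F([1],[1])\to M([1],[1])$ is invertible.*

*Proof.* Put $X=Y=[1]$. Write $\tau$ for generators coming from $X$ and $\sigma$ for those coming from $Y$. By (3) and the hypothesis, we need only prove injectivity on arrows over the diagonal of $X\times Y$.

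Consider the 2-functor $\Sigma X\to\Sigma1\vee\Sigma X\vee\Sigma1$ that preserves the end objects and is the identity on $X$. Tensor it with $\Sigma Y$ and use Lemma 4.2. Then apply $M(X,Y)\to M(X,1)\times Y$ to the middle term. By freeness, we obtain a functor
$$\Psi:M(X,Y)\to K=\big(X\times F(1,Y)\big)\sqcup_{X\times Y}\big(F(X,1)\times Y\big)\sqcup_{X\times Y}\big(X\times F(1,Y)\big).$$
Number the four copies of $X\times Y$ in $K$ consecutively as $0,1,2,3$, so that $\Psi e_a$ and $\Psi e_b$ are the copies $0$ and $3$.

*The case $H=1$.* The diagonal arrows of $F(X,Y)$ are $\tau_c\sigma_d$ and $\sigma_d\tau_c$, and these agree when $c=d$. Their images in $M(X,1)$ and $M(1,Y)$ determine $c$ and $d$.

In $K$ the only relations are
$$\tau_0=\tau_1,\qquad\tau_2=\tau_3,\qquad\sigma_1=\sigma_2,\qquad\tau_k\sigma_k=\sigma_k\tau_k.$$
Hence $\tau_0\sigma_3\ne\sigma_3\tau_0$ and $\tau_3\sigma_0\ne\sigma_0\tau_3$. So $\Psi$ separates the remaining pairs.

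*The case $H=H_E$.* Let $G=H_1\vee H_2\vee H_3$. On each copy of $H$, the functor $\Psi$ acts by $\Delta^3$.

The diagonal arrows of $K$ are the words $g\,\tau\,g'\sigma\,g''$ and $g\,\sigma\,g'\tau\,g''$, with $g,g',g''$ composable in $G$, modulo three moves:

1. move an arrow of $H_1$ or $H_3$ across $\tau$;
2. move an arrow of $H_2$ across $\sigma$;
3. exchange $\tau$ and $\sigma$ when $g'$ is an identity.

Define the *core* of such a word from the reduced word of $g'$. Delete the syllable next to $\tau$ if it lies in $H_1$ or $H_3$, and delete the syllable next to $\sigma$ if it lies in $H_2$.

Since $H_1$ and $H_3$ have no common object, the first two moves affect only the deleted syllables. The third move applies only when the core is empty. So the core is an invariant of the arrow of $K$. When the core is nonempty, the order of $\tau$ and $\sigma$ is also invariant.

A diagonal arrow of $F(X,Y)$ has the form $u\,\tau\,v\,\sigma\,w$ or $u\,\sigma\,v\,\tau\,w$. If $v$ is an identity, the two forms agree and the image in $K$ has empty core. Otherwise $\Delta^3v$ begins and ends with syllables in $H_1$ or $H_3$, because $H_2$ contains neither end object of $G$. No $H_2$-syllable is then deleted, so
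$$\pi_2(\text{core})=\pi_2\Delta^3v=v.$$

Suppose two such arrows have the same image in $M(X,Y)$. By the above, they can be written with $\tau,\sigma$ in the same order, and their middle terms are either equal or both identities. Say that $\tau$ comes first; the other case is symmetric. The image $u\tau(vw)$ in $M(X,1)=F(X,1)$ determines $u$. The image $(uv)\sigma w$ in $M(1,Y)=F(1,Y)$ determines $w$. So the two arrows are equal. ∎

## 7. Proof of Theorem A

The listed structures exist by §3 and [G].

**Every product is listed.** Given $\otimes$, let $\otimes'$ be the quotient of $\otimes_H$ that imposes (N1) or (N2) for each variable in which $\otimes$ is not free. By Propositions 5.2 and 5.3, $\otimes'$ is on the list and $\kappa$ descends to $\kappa':\otimes'\to\otimes$.

By (S), it suffices to show that the induced functor on long homs, $M'(X,Y)\to M(X,Y)$, is invertible for $X,Y\in\{1,[1]\}$. It is bijective on objects and full by (3). If both variables are free, it is faithful by Proposition 6.1. In the other cases the presentations give:

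| Relations imposed | $M'(X,Y)$ |
|---|---|
| (N1) and (N2) | $X\times Y\times H$ |
| (N1) only | $X\times F(1,Y)=X\times M(1,Y)$ |
| (N2) only | $F(X,1)\times Y=M(X,1)\times Y$ |

In each row, the canonical functor from $M(X,Y)$ to the displayed category is a left inverse of $\kappa'$. So $\kappa'$ is faithful, and hence invertible.

**The associator is determined.** In each listed product, $A\otimes B$ is generated by $A\,\square\,B$ and the squares $\varphi_{f,g}$, and all its 1-cells come from $A\,\square\,B$. Functoriality of the squares gives the following property.

**(G)** The 2-category $(A\otimes B)\otimes C$ is generated by the images of the triple products in which one factor is replaced by one of its objects.

On these images, any associator is determined by naturality and unit coherence. Hence $\kappa'$ is an isomorphism of monoidal structures.

**There are no repetitions.** An isomorphism of products induces an isomorphism of their intervals and preserves freeness in each variable. These invariants separate the list:

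- $\otimes_E$ is free in both variables, and its interval determines $E$ by Lemma 2.1.
- The Gray products are free in neither variable, and have the distinct intervals $H_\to,H_\leftarrow,H_\cong$.
- The products $\odot,\ltimes,\rtimes,\times$ have interval $1$, and realise the four patterns of freeness. ∎

In particular, the five classical structures are exactly those that satisfy both (N1) and (N2).

## 8. Consequences

**Braidings.** Every natural isomorphism $A\otimes B\cong B\otimes A$ is a braiding. Indeed, by (G) the hexagon identities can be checked when one variable is $1$, and there they hold by uniqueness of the unit isomorphisms.

Reversing $\otimes_E$ exchanges the signs in $E$. By Lemma 2.1 and the presentation, the braidings of $\otimes_E$ therefore correspond to the sign-reversing automorphisms of $E$. The symmetries correspond to those that are involutions.

Reversal exchanges the lax and oplax Gray products, and exchanges $\ltimes$ and $\rtimes$. These four admit no braiding. The products $\times$ and $\odot$ and the pseudo Gray product are symmetric.

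**Proof of Corollary B.** In Lack's model structure [L], the weak equivalences are the biequivalences. A 2-category is cofibrant exactly when its underlying category is free on a graph [L, Theorem 4.8]. The three Gray products make this model structure monoidal, by [L, Theorem 7.5] and [AL, §6].

Conversely, suppose $\otimes$ makes it monoidal. Then $[1]\otimes-$ is left Quillen. So it preserves cofibrant objects and biequivalences between them. We exclude the other products of Theorem A.

*If $H=1$,* then $[1]\otimes[1]$ is the commutative square, which is not cofibrant.

*If $\otimes=\otimes_E$ and $E$ has an element $z:c\to d$,* let $\mathbb I$ be the free isomorphism $\sigma:0\to1$. Then $\Sigma1\to\Sigma\mathbb I$ is a biequivalence of cofibrant objects. Tensoring with $[1]$ gives $H\to F(1,\mathbb I)$ on long homs. By (W), the arrow $\sigma_cz\sigma_d^{-1}$ is not in the image, so this functor is not full.

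*If $\otimes=\square$,* let $J$ have as underlying category the free category on $0\rightleftarrows1$, with a unique 2-cell between any two parallel 1-cells. Then $1\to J$ is a biequivalence of cofibrant objects. But
$$([1]\,\square\,J)\big((0,0),(1,0)\big)=\coprod_{k=0,1}J(0,k)\times J(k,0)$$
is disconnected, and so is not equivalent to $1$.

The statement about braidings was proved above. ∎

**Proof of Corollary C.** Define an $H_E$-square in a strict $n$-category to be one in its underlying 2-category. The definition of $\otimes_E$ and the proof of Proposition 3.1 apply unchanged, using the funny product of $n$-categories. All cells of $[B,C]$ of dimension at least $2$ are taken from $[B,C]_\square$.

For a cardinal $\lambda$, let $E^+$ and $E^-$ be two copies of $\lambda$, and let $R=\emptyset$. Exchanging the copies defines a symmetry, whose axioms hold on the generators (2). In $[1]\otimes_E[1]$ there are exactly $\lambda$ 2-cells from $a$ to $b$. So different cardinals give non-isomorphic structures. ∎

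**Remark 8.1.** The preprint [T] asserts that a "flexible tensor product" $\boxtimes$ gives a closed monoidal model structure on $2\mathbf{Cat}$. This product adjoins a diagonal 1-cell for each pair of non-identity 1-cells. In $[2]\boxtimes[1]$, the diagonal belonging to the composite arrow of $[2]$ is not a composite of 1-cells from the two copies of $[1]\boxtimes[1]$. Hence $-\boxtimes[1]$ does not preserve the pushout $[2]=[1]\vee[1]$, and it has no right adjoint. This does not affect Campbell's cartesian closed category of flexible 2-categories [Ca], in which $\delta:[1]\to[2]$ is not a morphism.

## References

- **[AL]** D. Ara and M. Lucas, *The folk model category structure on strict ω-categories is monoidal*, arXiv:1909.13564.
- **[B]** G. M. Bergman, *An Invitation to General Algebra and Universal Constructions*, 2nd ed., Springer, 2015, Chapter 10.
- **[BG]** J. Bourke and N. Gurski, *A cocategorical obstruction to tensor products of Gray-categories*, Theory Appl. Categ. 30 (2015), 387–409.
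- **[C]** T. Campion, *The Gray tensor product of (∞,n)-categories*, arXiv:2311.00205.
- **[Ca]** A. Campbell, *A convenient model category for bicategories*, arXiv:2606.03200.
- **[FLK]** F. Foltz, C. Lair and G. M. Kelly, *Algebraic categories with few monoidal biclosed structures or none*, J. Pure Appl. Algebra 17 (1980), 171–177.
- **[G]** J. W. Gray, *Formal Category Theory: Adjointness for 2-Categories*, Lecture Notes in Math. 391, Springer, 1974, §I.4; and *Coherence for the tensor product of 2-categories, and braid groups*, in Algebra, Topology, and Category Theory, Academic Press, 1976.
- **[L]** S. Lack, *A Quillen model structure for 2-categories*, K-Theory 26 (2002), 171–205; corrected in *A Quillen model structure for bicategories*, K-Theory 33 (2004), 185–197.
- **[T]** J. Taylor, *Tensor products, internal homs, and model structures in two dimensional category theory*, arXiv:2608.02277.
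- **[TC]** E. E. Thompson and K. D. Carlson, *Exponentiable virtual double categories and representability of exponentials*, arXiv:2605.20586.
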